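\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\tw}{tw}
\newcommand{\mU}{\mathcal U}
\newcommand{\mB}{\mathcal B}
\newcommand{\mS}{\mathcal S}
\newcommand{\mL}{\mathcal L}
\newcommand{\oD}{\overline D}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Disjoint cross-intersecting families and the gonality of Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
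Let $KG(n,k)$ be the graph on the $k$-subsets of an $n$-set in which disjoint sets are adjacent. Its gonality and its scramble number are at most $\binom{n-1}{k}$. Ballinas, Caine, Hopkins and Rivera Laboy asked from which $n$ onwards both attain this bound. We show that the threshold is $ck+c'\ln k+O(1)$ with explicit constants $c=2.3775\ldots$ and $c'=0.244\ldots$. The gonality alone attains the bound much earlier: it equals $\binom{n-1}{k}$ for all $n\ge 2k+2$, apart from finitely many pairs $(n,k)$, and it is smaller for $n=2k+1$. Part of the argument also determines the gonality of every grid. In particular, the $t$-dimensional cube has gonality $2^{t-1}$, as conjectured by van Dobben de Bruyn.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$ and let $\binom{[n]}{k}$ be the set of its $k$-subsets. We assume $n>2k\ge4$. The {\em Kneser graph} $KG(n,k)$ has vertex set $\binom{[n]}{k}$, and its edges are the disjoint pairs. Its independent sets are the {\em intersecting} families. An example is the {\em star} $\mS_z$ of all $k$-sets containing $z$.

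\vskip6pt\noindent{\bf Erd\H os--Ko--Rado Theorem (\cite{EKR}).}
{\em An intersecting family in $\binom{[n]}{k}$ has at most $\binom{n-1}{k-1}$ members.}
\vskip6pt

Two families are {\em cross-intersecting} if each member of one meets each member of the other. Thus the components of an induced subgraph of $KG(n,k)$ are pairwise disjoint and cross-intersecting. This brings extremal set theory to bear on the following two parameters of a connected simple graph $G=(V,E)$.

\begin{definition}[cf.\ \cite{Ba}]
By a {\em divisor} we mean a function $D:V\to\mathbb Z_{\ge0}$, viewed as a placement of chips. Put $D(S)=\sum_{v\in S}D(v)$ and $\Delta f(v)=\sum_{vw\in E}(f(v)-f(w))$. The divisor has {\em positive rank} if for every $v$ there is $f:V\to\mathbb Z$ such that $D-\Delta f$ is non-negative everywhere and positive at $v$. The {\em gonality} $\gon(G)$ is the minimum of $D(V)$ over divisors of positive rank.
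\end{definition}

\begin{definition}[\cite{HJJS}]
A {\em scramble} is a collection of non-empty connected vertex sets, called {\em eggs}. Its {\em order} is the largest $g$ such that no set of fewer than $g$ vertices meets all eggs, and no set of fewer than $g$ edges separates two eggs. The {\em scramble number} $\sn(G)$ is the maximum order of a scramble.
\end{definition}

It is known \cite{DG,HJJS} that $\tw(G)\le\sn(G)\le\gon(G)$, where $\tw$ denotes treewidth. Putting one chip on each vertex outside a star gives a divisor of positive rank. Hence
\begin{equation}\label{eq:upper}
\sn(KG(n,k))\le\gon(KG(n,k))\le\binom{n-1}{k}.
\end{equation}
The lower bounds go back to the following result.

\vskip6pt\noindent{\bf Harvey--Wood Theorem (\cite{HW}).}
{\em If $k\ge3$ and $n\ge4k^2-4k+3$, then $\tw(KG(n,k))=\binom{n-1}{k}-1$.}
\vskip6pt

Ballinas, Caine, Hopkins and Rivera Laboy \cite{BCHR} recently studied \eqref{eq:upper} by means of scrambles. They asked for the optimal polynomial $f$ in the next problem.

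\begin{problem}[{\cite[Question 6.1]{BCHR}}]\label{prob}
Find $f(k)$ such that both inequalities in \eqref{eq:upper} are equalities for $n\ge f(k)$, while $\sn(KG(n,k))<\binom{n-1}{k}$ for $2k<n<f(k)$.
\end{problem}

We locate this threshold up to an additive constant. It turns out not to be a polynomial. Let $c=2.3775\ldots$ be the zero in $(2,3)$ of the increasing function
\[
\varphi(x)=3(x-1)\ln(x-1)-x\ln x-2(x-2)\ln(x-2),
\]
and let $c'=1/(2\varphi'(c))=0.244\ldots$.

\begin{theorem}\label{th:sn}
There is an absolute constant $C$ with the following properties.
\begin{itemize}
\item[{\rm(i)}] If $n\ge ck+c'\ln k+C$, then $\sn(KG(n,k))=\gon(KG(n,k))=\binom{n-1}{k}$.
\item[{\rm(ii)}] If $n\le ck+c'\ln k-C$, then $\sn(KG(n,k))<\binom{n-1}{k}$.
\end{itemize}
\end{theorem}

In the range (ii), neither treewidth nor scrambles can show that the gonality is $\binom{n-1}{k}$. Our main result is that it nevertheless keeps this value.

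\begin{theorem}\label{th:gon}
There is an absolute constant $n_0$ such that
\[
\gon(KG(n,k))=\binom{n-1}{k}\qquad\text{whenever } n\ge2k+2\text{ and }n\ge n_0.
\]
\end{theorem}

The condition $n\ge2k+2$ is best possible.

\begin{proposition}\label{prop:odd}
For every $k\ge2$ one has $\gon(KG(2k+1,k))<\binom{2k}{k}$.
\end{proposition}

Our plan comes from the work of Frankl and Kupavskii \cite{FK} on disjoint cross-intersecting families. They use a stability theorem to place large families near a common star. Then they weigh the members outside the star against the members of the star that these exclude. We apply this plan to the family of vertices without chips. For $n$ below about $k^2\log_2e$, two disjoint cross-intersecting families can each be larger than half a star \cite{FK} (see also \cite{H}). So a splitting into two parts is not enough here, and we use instead that every component is small.

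The reduction to small components works for other graphs too. Van Dobben de Bruyn \cite{vD} conjectured the following formula for cubes and for three-dimensional grids (see also \cite{DG,AM}). It is known for planar grids \cite{DG} and for cubes of dimension at most five \cite{Ce}. We are not aware of an earlier proof in general.

\begin{theorem}\label{th:grid}
Let $n_1\ge\dots\ge n_t\ge2$. The grid $[n_1]\times\dots\times[n_t]$ has gonality $n_2\cdots n_t$. In particular, the $t$-dimensional cube has gonality $2^{t-1}$.
\end{theorem}

\section{Tools}

Let $e(S,T)$ be the number of edges between two disjoint vertex sets. Given a divisor $D$, call a set $S$ {\em closed} if $D(w)\ge e(\{w\},S)$ for all $w\notin S$. These are the sets at which Dhar's burning algorithm \cite{Dh} stops. If $S$ is closed, then for every vertex set $H$,
\begin{equation}\label{eq:closed}
e(S\cap H,\,H\setminus S)\le D(H).
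\end{equation}
The first lemma is in the spirit of the proofs in \cite{DG,HJJS}.

\begin{lemma}\label{lem:centre}
Let $G$ be a connected graph on $N$ vertices with $e(S,V\setminus S)\ge g$ whenever $N/4\le|S|\le3N/4$. If $\gon(G)<g$, then there is a divisor $D$ with $D(V)<g$ such that every $v$ with $D(v)=0$ lies in a closed set $S_v$ with $|S_v|<N/4$.
\end{lemma}

\begin{proof}
Let $D_0$ have positive rank and $D_0(V)<g$. Suppose that $f:V\to\mathbb Z_{\ge0}$ satisfies $\Delta f\le D_0$, and let $P$ be its support. Then
\[
e(P,V\setminus P)\le\sum_{w\in P}\Delta f(w)<g,
\]
so $|P|<N/4$ or $|P|>3N/4$. A function with minimum $0$ is determined by $\Delta f$, so only finitely many such $f$ have $|P|<N/4$. Among them choose one with the largest sum, and put $D=D_0-\Delta f$.

Let $D(v)=0$. There is an integer-valued $f'$ with $\Delta f'\le D$ and $\Delta f'(v)<0$. Let $T$ be the set where $f'$ is maximal, and put $S_v=V\setminus T$. Then $v\in S_v$. Every $w\in T$ has $D(w)\ge\Delta f'(w)\ge e(\{w\},S_v)$, so $S_v$ is closed.

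If $|S_v|\ge N/4$, then \eqref{eq:closed} gives $|T|<N/4$. Now $\Delta(f+1_T)\le D_0$, and the support of $f+1_T$ has size less than $N/2$, hence less than $N/4$. This contradicts the choice of $f$.
\end{proof}

\begin{definition}
In the situation of Lemma~\ref{lem:centre}, put $\mU=\{v:D(v)=0\}$ and $\oD(H)=D(H)/|H|$. A vertex set $H$ is {\em burnt} if $|S_v\cap H|>\frac34|H|$ for some $v\in\mU$.
\end{definition}

Note that $V$ is not burnt. Also, $S_v$ is closed, so it contains the whole component of $v$ in $\mU$.

For the Kneser graph we use the notation
\begin{gather*}
m=n-2k,\qquad N=\binom nk,\qquad \alpha=\binom{n-1}{k-1},\\
d=\binom{n-k}{k},\qquad\lambda=\binom{n-k-1}{k-1},\qquad
\rho=\frac{k}{n-k}=\frac\lambda d=\frac{\alpha}{N-\alpha}.
\end{gather*}
Its eigenvalues are $(-1)^i\binom{n-k-i}{k-i}$ for $0\le i\le k$ (see \cite{GM}). If the two largest eigenvalues of a regular graph differ by at least $\mu$, then
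\begin{equation}\label{eq:gap}
e(S,V\setminus S)\ge\mu|S|\bigl(1-|S|/|V|\bigr).
\end{equation}
For $KG(n,k)$ we may take $\mu=d-\lambda$. As the least eigenvalue is $-\lambda$, a family of density $u\ge k/n$ spans a proportion $\varepsilon$ of the edges, where
\begin{equation}\label{eq:hoffman}
\varepsilon\ge u^2-\rho u(1-u)\ge\rho\,(u-k/n).
\end{equation}

We quote three theorems, each in the special case that we need. A {\em swap} replaces a random element of a $k$-set by a random element outside it.

\vskip6pt\noindent{\bf Das--Tran Theorem (\cite{DT}).}
{\em There is an absolute constant $0<\eta\le1/4$ such that every family $\mathcal F\subset\binom{[n]}{k}$ of size $\alpha$ with at most $\eta\frac mn\alpha\lambda$ disjoint pairs satisfies $|\mathcal F\setminus\mS_z|\le\alpha/8$ for some $z$.}

\vskip6pt\noindent{\bf Wimmer Theorem (\cite{W}, see also \cite{Fi}).}
{\em Let $n\le3k$ and $f:\binom{[n]}{k}\to\{0,1\}$. Suppose that a swap applied to a random $k$-set changes $f$ with probability at most $M/n$. Then for every $\xi>0$ there is a set $R$, of size bounded in terms of $M$ and $\xi$, such that $f(A)$ agrees with a Boolean function of $A\cap R$ for all but a proportion $\xi$ of the sets $A$.}

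\vskip6pt\noindent{\bf Lee--Yau Theorem (\cite{LY}).}
{\em There is an absolute constant $\kappa>0$ with the following property. If $2k\le\nu\le3k$ and $\mB\subset\binom{[\nu]}{k}$ has density $\sigma>0$, then a swap applied to a random member of $\mB$ leaves $\mB$ with probability at least $2\kappa\ln(1/\sigma)/k$.}
\vskip6pt

The last statement is the logarithmic Sobolev inequality of \cite{LY} applied to an indicator function.

We can now compare what a family gains outside a star with what it loses inside. A bound similar to (i) is used in \cite{DT}.

\begin{lemma}\label{lem:gain}
Let $\mU\subset\binom{[n]}{k}$ with $|\mU|>\alpha$, and let $\mB=\mU\setminus\mS_z$.
\begin{itemize}
\item[{\rm(i)}] If $|\mB|\le\alpha/4$, then $e(\mB,\mU\cap\mS_z)\ge\dfrac{m}{4(n-k)}\lambda|\mB|$.
\item[{\rm(ii)}] If $n\le3k$, then $e(\mB,\mU\cap\mS_z)\ge\dfrac{\lambda|\mB|}{2k}\Bigl(\kappa\ln\dfrac{\alpha}{|\mB|}-m\Bigr)$.
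\end{itemize}
\end{lemma}

\begin{proof}
Put $\mL=\mS_z\setminus\mU$, so that $|\mL|<|\mB|$. Start at a random member of $\mB$, move to a random one of its $\lambda$ neighbours in $\mS_z$, and then to a random one of the $d$ neighbours of that set. Let $\pi$ be the probability of ending in $\mB$. Then $\sum_{F\in\mS_z}e(\{F\},\mB)^2=\pi\lambda d|\mB|$. The Cauchy--Schwarz inequality gives $e(\mB,\mL)\le\lambda|\mB|\sqrt{\pi/\rho}$, and so
\begin{equation}\label{eq:gain}
e(\mB,\mU\cap\mS_z)\ge\lambda|\mB|\bigl(1-\sqrt{\pi/\rho}\bigr)\ge\tfrac12\lambda|\mB|\,(1-\pi/\rho).
\end{equation}
The two moves amount to passing to a random $(k+m)$-superset in $[n]\setminus\{z\}$ and then to a random $k$-subset of it. This walk has second eigenvalue $\frac{k(k-1)}{(n-k)(n-k-1)}\le\rho^2$. Let $\sigma=|\mB|/(N-\alpha)$.

In case (i) we have $\sigma\le\rho/4$ and $\pi\le\rho^2+\sigma(1-\rho^2)$. Hence $1-\pi/\rho\ge(1-\rho)/2=\frac{m}{2(n-k)}$.

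For (ii), note that $\pi\sigma$ is the mean square of the density of $\mB$ inside a random $(k+m)$-subset of $[n]\setminus\{z\}$. By convexity this is at most the same mean square for $(k+1)$-subsets. The walk through a $(k+1)$-set performs a swap with probability $k/(k+1)$, so $1-\pi\ge\kappa\ln(1/\sigma)/k$ by the Lee--Yau Theorem. Finally, $1-\pi/\rho\ge1-\pi-m/k$ and $\sigma\le|\mB|/\alpha$.
\end{proof}

\begin{corollary}\label{cor:degree}
If $|\mU|>\alpha\ge8$, then some member of $\mU$ has at least $\eta\frac mn\lambda$ neighbours in $\mU$.
\end{corollary}

\begin{proof}
We may assume $|\mU|=\alpha+1$. If the assertion fails, the Das--Tran Theorem applies to $\mU$ with one member removed. It yields $z$ with $|\mU\setminus\mS_z|\le\alpha/8+1\le\alpha/4$, and Lemma~\ref{lem:gain}(i) gives a contradiction.
\end{proof}

Sharper degree bounds for larger $n$ can be found in \cite{CEFL}.

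\section{The proof of Theorem \ref{th:sn} and Proposition \ref{prop:odd}}

Everything depends on the ratio $\Lambda(n,k)=\lambda d/N$. It increases with $n$, because
\[
\frac{\Lambda(n+1,k)}{\Lambda(n,k)}=\frac{n-k}{n-2k+1}\cdot\frac{(n-k+1)^2}{(n+1)(n-2k+1)}>1.
\]
For fixed $k\ge2$ it tends to infinity with $n$. If $n=ck+c'\ln k+t$ with $t$ bounded and $k\to\infty$, then Stirling's formula gives
\[
\Lambda(n,k)=\Theta\bigl(k^{-1/2}e^{k\varphi(n/k)}\bigr)=\Theta\bigl(e^{t\varphi'(c)}\bigr),
\]
with absolute implied constants. So we can choose $C$ such that $\Lambda\ge98/\eta$ and $\alpha\ge8$ in case (i), and $\Lambda<1/4$ in case (ii). For small $k$ the range in (ii) is then empty.

In case (i) we have $m/n>1/7$. Take as eggs all connected sets of $s=\lceil\eta\lambda/7\rceil$ vertices. By Corollary~\ref{cor:degree}, every family of size greater than $\alpha$ contains an egg. So a set meeting all eggs has at least $N-\alpha$ vertices. By \eqref{eq:gap}, a set of edges separating two eggs has size at least
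\[
(d-\lambda)\frac s2\ge\frac d7\cdot\frac{\eta\lambda}{14}\ge N.
\]
Thus the order is at least $N-\alpha=\binom{n-1}{k}$, and \eqref{eq:upper} proves (i).

For (ii), let $\mU=\mS_1\cup\{P\}$ with $1\notin P$. One component of $\mU$ consists of $P$ and its $\lambda$ neighbours in $\mS_1$. The others are single vertices. Suppose that some scramble has order at least $N-\alpha$. The complement of $\mU$ is too small to meet all eggs, so an egg lies in a component $\mathcal K$ of $\mU$. The set $\mathcal K$ is also too small to meet all eggs. Hence the edges leaving $\mathcal K$ separate two eggs. There are at most $(\lambda+1)d<N/2<N-\alpha$ of them, a contradiction.\hfill$\square$

\medskip
For Proposition~\ref{prop:odd} we use the same $\mU$ and put one chip on every vertex outside it. The graph $KG(2k+1,k)$ has no cycles of length $3$ or $4$. So a vertex outside $\mU$ has at most one neighbour in any given component $\mathcal K$ of $\mU$. Moreover, every vertex of $\mathcal K$ has a neighbour outside $\mathcal K$. Therefore $D+\Delta1_{\mathcal K}$ is non-negative everywhere and positive on $\mathcal K$. Thus $D$ has positive rank, and it has $\binom{2k}{k}-1$ chips.\hfill$\square$

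\section{Below the scramble threshold}

For $n\ge3k$, Theorem~\ref{th:gon} follows from Theorem~\ref{th:sn}(i). In this section and the next we therefore assume that $2k+2\le n\le3k$ and that $k$ is large. Put $G=KG(n,k)$ and suppose, for a contradiction, that $\gon(G)<N-\alpha$.

Since $d-\lambda\ge k+1$, inequality \eqref{eq:gap} allows us to apply Lemma~\ref{lem:centre} with $g=N-\alpha$. Fix the resulting $D$, $\mU$ and $S_v$. Then
\begin{equation}\label{eq:total}
\oD(G)<1-\frac kn=\frac12+\frac m{2n},\qquad|\mU|>\alpha.
\end{equation}

\begin{definition}
Let $T,T'\subset[n]$ be disjoint with $|T|=|T'|=k-j$, where $1\le j<k$. The {\em cell} $H(T,T')$ of {\em order} $j$ is the subgraph of $G$ induced by the sets $A$ for which $A\cap(T\cup T')$ equals $T$ or $T'$. We regard $G=H(\emptyset,\emptyset)$ as the cell of order $k$. For $j\ge2$, the {\em children} of $H(T,T')$ are the cells $H(T\cup\{y\},T'\cup\{y'\})$. Let $\varepsilon(H)$ be the proportion of the edges of $H$ with both ends in $\mU$.
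\end{definition}

A cell of order $j<k$ is the bipartite double cover of $KG(2j+m,j)$. It has $2\binom{2j+m}{j}$ vertices. Every cell of order $j$ satisfies \eqref{eq:gap} with $\mu_j=\binom{j+m-1}{j}$. By symmetry, $\oD(H)$ and $\varepsilon(H)$ are the averages of the same quantities over the children of $H$.

\begin{claim}\label{cl:step}
Let $H$ be a cell of order $j\ge2$ with a burnt child. If $\oD(H)\le\max\{\frac12,\frac{j+m-1}{8}\}$, then $H$ is burnt.
\end{claim}

\begin{proof}
A child contains at least a proportion $1/r$ of the vertices of $H$, where
\[
r=\frac{(2j+m)(2j+m-1)}{j(j+m)}>3.
\]
For $m=2$ we have $r<4$ and $\mu_j=j+1$. For $m\ge3$ we have $r\le m+3\le2(j+m-2)$ and $\mu_j\ge\binom{j+m-1}{2}$. In both cases $\mu_j/r\ge(j+m-1)/4$.

Suppose that $S_v$ covers more than $3/4$ of a child and that $H$ is not burnt. Then the density $\sigma$ of $S_v$ in $H$ lies between $3/(4r)$ and $3/4$. By \eqref{eq:closed} and \eqref{eq:gap},
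\[
\oD(H)\ge\mu_j\sigma(1-\sigma)\ge\frac{9\mu_j}{16r}>\frac{j+m-1}{8}.
\]
This is a contradiction unless $j=m=2$. In that case $|H|=30$ and $D(H)\le15$, while $s=|S_v\cap H|$ satisfies $7\le s\le22$. Then \eqref{eq:gap} gives $D(H)\ge s(30-s)/10>16$, a contradiction again.
\end{proof}

\begin{claim}\label{cl:half}
Let $H$ be a cell of order $j<k$ that is not burnt. Then $\oD(H)\ge\frac12$. If $j\ge2$ and $\oD(H)=\frac12$, then $\varepsilon(H)=0$.
\end{claim}

\begin{proof}
A cell of order $1$ is $K_{m+2,m+2}$ minus a perfect matching. A set of $s$ of its vertices, $2\le s\le m+2$, is left by at least $s(m+1)-s^2/2\ge2m$ edges. Passing to complements extends the bound $2m$ to all $2\le s\le2m+2$. Hence, by \eqref{eq:closed},
\begin{equation}\label{eq:one}
\text{a cell $H$ of order $1$ with $\varepsilon(H)>0$ and $D(H)<2m$ is burnt.}
\end{equation}
If $j=1$ and $\oD(H)<\frac12$, then $D(H)\le m+1<2m$, and some edge of a perfect matching of $H$ has no chips. So \eqref{eq:one} settles the case $j=1$.

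Let $j\ge2$ and $\oD(H)\le\frac12$. By Claim~\ref{cl:step} no child is burnt. By induction, $\oD\ge\frac12$ on every child, so $\oD=\frac12$ on $H$ and on all its children. It remains to prove $\varepsilon(H)=0$. This follows by induction if $j\ge3$, and from \eqref{eq:one} if $j=2$ and $m\ge3$.

Let $j=m=2$. Identify each side of $H$ with the pairs of a $6$-set. Then $D$ gives two weightings $w,w'$ of $K_6$, with weighted degrees $\delta,\delta'$. Each child has four chips, which means that
\[
\delta(t)+\delta'(t')-w(tt')-w'(tt')=4\qquad\text{for all }t\ne t'.
\]
Exchanging $t$ and $t'$ shows that $\delta-\delta'$ is constant. Summing over $t'$ shows that $4\delta-2\delta'$ is constant. So $\delta$, $\delta'$ and $w+w'$ are constant, and $w+w'=1$ because $D(H)=15$. Thus $\mU$ consists of two complementary regular graphs, one on each side.

If $\varepsilon(H)>0$, both graphs are non-empty, and one of them has degree $r\in\{1,2\}$. An edge $v$ of this graph is disjoint from $r+1$ of its edges, hence from $5-r\ge3$ edges of the other graph. Therefore $s=|S_v\cap H|\ge4$. For $4\le s\le6$, at least $6s-s^2/2\ge16$ edges of $H$ leave $S_v$. For $7\le s\le23$ the same bound follows from \eqref{eq:gap}. As $D(H)=15$, we get $s\ge24$. So $H$ is burnt, a contradiction.
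\end{proof}

Put $K_m=2\binom{m+6}{3}$ for $m<40$, and $K_m=40/m$ for $m\ge40$.

\begin{proposition}\label{prop:local}
Every cell $H$ of order at least $k-1$ satisfies
\begin{equation}\label{eq:local}
\varepsilon(H)\le K_m\bigl(\oD(H)-\tfrac12\bigr).
\end{equation}
\end{proposition}

\begin{proof}
The graph $G$ is not burnt and $\oD(G)<1$, so by Claim~\ref{cl:step} no child of $G$ is burnt. We prove \eqref{eq:local} for all unburnt cells by induction on the order. The induction starts at order $3$ if $m<40$ and at order $1$ if $m\ge40$.

For $m<40$ a cell of order $3$ has $K_m$ vertices. By Claim~\ref{cl:half}, either both sides of \eqref{eq:local} vanish or the right side is at least $1$.

For $m\ge40$, let a cell of order $1$ have $a$ members of $\mU$ on one side and $b\le a$ on the other. We may assume $b\ge1$, and we have $\varepsilon(H)\le a/m$. If $a<10$, then $\oD(H)\ge\frac34$ and \eqref{eq:local} holds. If $a\ge10$, take $v\in\mU$ on the second side. Then $a\le|S_v\cap H|\le\frac34|H|$, so $D(H)\ge ma/4$ by \eqref{eq:closed} and \eqref{eq:gap}. Hence $\oD(H)\ge a/10$ and $\oD(H)-\frac12\ge a/20$, which gives \eqref{eq:local}.

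Now let $H$ be an unburnt cell of higher order $j$. If $\oD(H)>(j+m-1)/8$, the right side of \eqref{eq:local} is at least $1$. Otherwise no child is burnt, and we average over the children.
\end{proof}

\section{Determining the gonality for $n\ge2k+2$}

We keep the assumptions of the previous section. Let $u=|\mU|/N$. From \eqref{eq:total}, \eqref{eq:local} and \eqref{eq:hoffman} we obtain
\begin{equation}\label{eq:few}
\varepsilon(G)\le K_m\frac{m}{2n},\qquad 0<u-\frac kn\le K_m\frac mn.
\end{equation}
The first step is to show that $\mU$ cannot be very close to a star.

\begin{claim}\label{cl:far}
Let $z\in[n]$ and $\mB=\mU\setminus\mS_z$. Then $|\mB|\ge\alpha e^{-(K_m+1)m/\kappa}$. If $m>160$, then $|\mB|>\alpha/4$.
\end{claim}

\begin{proof}
Let $\ell=D(\mS_z)$. There are fewer than $N-\alpha-\ell$ chips outside $\mS_z$, so $\ell<|\mB|$. Average \eqref{eq:local} over the cells $H(\{z\},\{y\})$ with $y\ne z$. These cover $\mS_z$ evenly, and likewise its complement and the $\alpha d$ edges between the two. Hence
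\[
\frac{e(\mB,\mU\cap\mS_z)}{\alpha d}\le\frac{K_m}{2}\Bigl(\frac\ell\alpha-\frac{\ell}{N-\alpha}\Bigr)\le\frac{K_m}{2}\cdot\frac{(1-\rho)|\mB|}{\alpha}.
\]
Since $(1-\rho)d=\lambda m/k$, this says
\[
e(\mB,\mU\cap\mS_z)\le\frac{K_mm}{2k}\lambda|\mB|.
\]
The first assertion now follows from Lemma~\ref{lem:gain}(ii). If $|\mB|\le\alpha/4$ and $m\ge40$, then Lemma~\ref{lem:gain}(i) gives $m/(8k)\le20/k$, that is, $m\le160$.
\end{proof}

Suppose first that $m\ge m_0$, where $m_0>160$ is a large absolute constant. We have $Nd\le6\alpha\lambda$. So by \eqref{eq:few}, $\mU$ spans at most $\frac{60}{m}\cdot\frac mn\alpha\lambda$ edges, and $|\mU|-\alpha\le120\alpha/n\le\alpha/8$. The Das--Tran Theorem, applied to a subfamily of size $\alpha$, yields $z$ with $|\mU\setminus\mS_z|\le\alpha/4$. This contradicts Claim~\ref{cl:far}.

For the finitely many values $2\le m<m_0$, the bound \eqref{eq:few} is too weak for the Das--Tran Theorem. We approximate $\mU$ by a family depending on few coordinates instead. This approach to intersection problems is due to Dinur and Friedgut \cite{DF}, and Ellis and Lifshitz \cite{EL} also use bounds on influences when $n-2k=o(k)$.

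\begin{claim}\label{cl:near}
Fix $m\ge2$ and $\xi>0$. If $k$ is large enough, then $|\mU\setminus\mS_z|\le9\xi N$ for some $z$.
\end{claim}

\begin{proof}
All asymptotic notation refers to $k\to\infty$ with $m$ and $\xi$ fixed. Let $f$ be the indicator of $\mU$. By \eqref{eq:total} and \eqref{eq:few}, the non-negative function $x=D-(1-f)$ has mean $O(1/n)$. The proportion of edges of $G$ on which $f$ is constant is
\begin{equation}\label{eq:uncut}
2\varepsilon(G)+1-2u=O(1/n).
\end{equation}
Take a random $k$-set, the result of a swap, and a random common neighbour of the two. They span two edges, each uniformly distributed. So by \eqref{eq:uncut} a swap changes $f$ with probability $O(1/n)$.

Let $R\ne\emptyset$ be the set of bounded size given by the Wimmer Theorem. For $X\subset R$ let $J(X)$ be the mean of $f$ over the $k$-sets $A$ with $A\cap R=X$. The trace $A\cap R$ of a random $k$-set is asymptotically uniform. So, for uniform $X\subset R$,
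\begin{equation}\label{eq:var}
\E J=\tfrac12+o(1),\qquad\E J(1-J)\le\xi+o(1).
\end{equation}
The ends of a random edge have traces $X$ and $R\setminus X$ with probability bounded away from $0$. Hence \eqref{eq:uncut} implies
\begin{equation}\label{eq:odd}
J(X)+J(R\setminus X)=1+o(1)\qquad\text{for all }X\subset R.
\end{equation}
For $y\in R$ and $X\subset R\setminus\{y\}$ put $\partial_yJ(X)=J(X\cup\{y\})-J(X)$. Let $I_y$ be the average of $\partial_yJ(X)$ over $X$.

\smallskip
{\em We first show that $\partial_yJ(X)\ge-o(1)$.} Let $X'=R\setminus(X\cup\{y\})$. Extend $X$ and $X'$ to two disjoint sequences of length $k-8$ by appending random elements of $[n]\setminus R$. Their initial segments define cells $H_8\subset H_9\subset\dots\subset H_k=G$, where $H_i$ has order $i$.

Given its trace on $R$, a random vertex of $H_i$ is uniformly distributed. So the mean of $x$ on $H_i$ has expectation $O(1/n)$, uniformly in $i$. Since $D\le1+x$, Markov's inequality gives
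\[
\sum_{i=9}^{k}\Pr\Bigl[\oD(H_i)>\frac{i+m-1}{8}\Bigr]=O\Bigl(\frac{\ln n}{n}\Bigr).
\]
Outside these events $H_8$ is not burnt, by Claim~\ref{cl:step}. Therefore Claim~\ref{cl:half} gives $\E\,\oD(H_8)\ge\frac12-o(1)$.

On each side of $H_8$, a proportion $\theta=8/(16+m)<\frac12$ of the sets contain $y$. Using \eqref{eq:odd} we get
\begin{align*}
\E\,\oD(H_8)&=1-\frac\theta2\bigl(J(X\cup\{y\})+J(X'\cup\{y\})\bigr)-\frac{1-\theta}{2}\bigl(J(X)+J(X')\bigr)+o(1)\\
&=\tfrac12+\bigl(\tfrac12-\theta\bigr)\partial_yJ(X)+o(1).
\end{align*}
The assertion follows.

\smallskip
{\em Next we show that $\sum_{y\in R}I_y\le1+o(1)$.} Let $(A,A')$ be a random ordered edge and $Z=D(A)+D(A')-1$. By \eqref{eq:total}, $\E Z<m/n$. We condition on the traces $X=A\cap R$ and $X'=A'\cap R$.

If $X\cup X'=R$, the conditional distribution is a mixture of uniform edges of cells $H(T,T')$ with $X\subset T$, $X'\subset T'$ and $|T|=|T'|=|R|$. Such a cell has $\Omega(N)$ vertices, so $\oD=O(1)$ on it and on all cells containing it. By Claim~\ref{cl:step} it is not burnt. By Claim~\ref{cl:half} the conditional mean of $Z$ is non-negative.

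If $X\cup X'=R\setminus\{y\}$, then by \eqref{eq:odd} the conditional mean of $Z$ is at least
\[
1-J(X)-J(X')=\partial_yJ(X)+o(1).
\]
Each such pair of traces has probability $(1+o(1))2^{1-|R|}m/n$.

The remaining pairs have total probability $O(1/n^2)$, and always $Z\ge-1$. Altogether $\E Z\ge\frac mn\bigl(\sum_yI_y-o(1)\bigr)$, as required.

\smallskip
Finally, expand $J$ in the Fourier basis of the cube $2^R$, so that $|\hat J(\{y\})|=|I_y|/2$. Since $-o(1)\le\partial_yJ\le1$,
\[
\sum_Y|Y|\hat J(Y)^2=\frac14\sum_y\E(\partial_yJ)^2\le\frac14\sum_yI_y+o(1)\le\frac14+o(1).
\]
By \eqref{eq:var}, $\sum_{Y\ne\emptyset}\hat J(Y)^2\ge\frac14-\xi-o(1)$. Subtracting the first inequality from twice the second gives $\sum_yI_y^2\ge1-8\xi-o(1)$. As $\sum_y|I_y|\le1+o(1)$ and $I_y\ge-o(1)$, some $z\in R$ has $I_z\ge1-8\xi-o(1)$. Hence $\mU$ has density at most $8\xi+o(1)$ outside $\mS_z$.
\end{proof}

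Recall that $N\le3\alpha$. For $\xi$ small enough in terms of $m$, Claims~\ref{cl:far} and~\ref{cl:near} contradict each other. This proves Theorem~\ref{th:gon}.\hfill$\square$

\medskip
We have not computed $n_0$ or $C$. Thus Theorem~\ref{th:gon} leaves finitely many pairs with $n\ge2k+2$ undecided. We also do not determine the exact gonality for $n=2k+1$.

\section{Grids and cubes}

Here Lemma~\ref{lem:centre} is combined with an isoperimetric inequality, and no stability theorem is needed.

\vskip6pt\noindent{\bf Bollob\'as--Leader Theorem (\cite{BL}).}
{\em If $S\subset[q]^t$ and $q^t/4\le|S|\le3q^t/4$, then at least $q^{t-1}$ edges of the grid $[q]^t$ leave $S$.}
\vskip6pt

This extends to a grid $H$ with side lengths $a_1,\dots,a_t\le n_1$. Let $q$ be a common multiple of the $a_i$, and replace each vertex by a block with sides $q/a_i$. An edge in direction $i$ turns into $q^{t-1}a_i/|H|$ edges of $[q]^t$. Consequently,
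\begin{equation}\label{eq:box}
e(S,H\setminus S)\ge|H|/n_1\qquad\text{whenever }|H|/4\le|S|\le3|H|/4.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:grid}]
Put one chip on each vertex with first coordinate $1$. Subtracting $\Delta1_{\{x_1\le i\}}$ moves the chips from layer $i$ to layer $i+1$. So the gonality is at most $g=n_2\cdots n_t$.

Suppose that it is smaller. By \eqref{eq:box}, Lemma~\ref{lem:centre} applies. Consider the boxes $H=[n_1]\times I_2\times\dots\times I_t$, where each $I_l\subset[n_l]$ is an interval. We show by induction on $|H|$ that every such box with $\oD(H)<1/n_1$ is burnt.

If all the intervals are singletons, then $H$ is a path without chips, and it lies in a single $S_v$. Otherwise split one interval as evenly as possible. This divides $H$ into two boxes, each of size at least $|H|/3$. One of them has $\oD<1/n_1$ and is therefore burnt. Hence $|S_v\cap H|>|H|/4$ for some $v$. Since $D(H)<|H|/n_1$, inequalities \eqref{eq:closed} and \eqref{eq:box} force $|S_v\cap H|>3|H|/4$.

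In particular the whole grid is burnt, which contradicts Lemma~\ref{lem:centre}.
\end{proof}

\end{document}
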